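\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\com}{\overline{m}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{\sc The exponent in the star--threshold bound\\ for set systems of given VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanneke and Shaeiri proved that a set system with VC-dimension $d$, star number $s$ and threshold dimension $t$ has at most $(1+s+t)^{Cd}$ members. They showed that $C\geq 2$ is necessary, and asked for the best constant. We show that $C\geq 3$ is necessary. By contrast, the best constant is exactly $2$ for intersection-closed, union-closed and well-graded systems. For intersection-closed systems we obtain a sharp cardinality bound, and deduce the exact solution of the Balogh--Bollob\'as problem on unavoidable traces for this class. The best constant for arbitrary set systems remains undetermined.
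\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Initial definitions}

Throughout, $X$ is a finite set and a \emph{set system} on $X$ is a non-empty collection $\cH$ of subsets of $X$. The \emph{trace} of $A\in\cH$ on $Y\subseteq X$ is $A\cap Y$. If every subset of $Y$ is a trace then $Y$ is \emph{shattered}, and $\VC(\cH)$ is the largest size of a shattered set. We write $[n]=\{1,\dots,n\}$.

The Sauer--Shelah lemma \cite{Sauer,Shelah} states that
\begin{equation}\label{eq:sauer}
|\cH|\leq\sum_{i=0}^{\VC(\cH)}\binom{|X|}{i}.
\end{equation}
To get a bound which does not involve $|X|$, one has to control three configurations, each of which can be arbitrarily large while having VC-dimension~$1$.

\begin{dfn}[Three patterns]\label{d:patterns}
Let $A_1,\dots,A_q\in\cH$ and let $x_1,\dots,x_q$ be distinct points of $X$. These form
\begin{enumerate}
\item a \emph{matching}, if $x_j\in A_i\iff i=j$;
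\item a \emph{co-matching}, if $x_j\in A_i\iff i\neq j$;
\item a \emph{threshold}, if $x_j\in A_i\iff i\leq j$.
\end{enumerate}
We call any of these a \emph{pattern of order $q$}. The largest orders which occur in $\cH$ are denoted by $m(\cH)$, $\com(\cH)$ and $t(\cH)$ respectively. The last is the \emph{threshold dimension}.
\end{dfn}

\begin{dfn}[Stars]
A \emph{star of order $q$} with \emph{centre} $A_0\in\cH$ consists of $A_1,\dots,A_q\in\cH$ and points $x_1,\dots,x_q$ such that $x_j\in A_i\sd A_0\iff i=j$. The \emph{star number} $s(\cH)$ is the largest order of a star in $\cH$.
\end{dfn}

The points of a star which lie outside its centre carry a matching, and the others carry a co-matching. Hence
\begin{equation}\label{eq:star}
s(\cH)\leq m(\cH)+\com(\cH).
\end{equation}

Hanneke and Shaeiri \cite[Theorem 1]{HS} recently proved that there is an absolute constant $C$ such that every set system satisfies
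\begin{equation}\label{eq:HS}
|\cH|\leq\bigl(1+s(\cH)+t(\cH)\bigr)^{C\VC(\cH)}.
\end{equation}
Their proof gives $C=961$, and in \cite[Section 1.1]{HS} they ask for the best constant. They show that it is at least $2$ by means of the following systems.

\begin{eg}[{\cite[Proposition 2]{HS}}]\label{eg:spiders}
Let $d\geq1$, $u\geq 2$ and $v\geq 1$. In $[d]\times[u]\times[v]$, call each set $\{f\}\times[u]\times[v]$ a \emph{factor} and each set $\{f\}\times\{\ell\}\times[v]$ a \emph{leg}. Let $\cG(d,u,v)$ consist of all sets which meet each factor in an initial segment, possibly empty, of one leg. This system has $(1+uv)^d$ members, VC-dimension $d$, star number $du$ and threshold dimension $dv$.
\end{eg}

\subsection{Statement of the main results}

In Example~\ref{eg:spiders}, matchings and thresholds each account for a $d$th power, while co-matchings contribute nothing. Our first result shows that all three patterns can contribute nearly a $d$th power at the same time.

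\begin{thm}[Main result]\label{t:main}
For each $d\geq4$ there is $k_0$ with the following property. For all integers $k\geq k_0$, $u\geq 2$ and $v\geq 1$, there is a set system $\cH$ such that
\[
\VC(\cH)=d,\qquad |\cH|=k^{d-3}u^dv^d,
\]
and
\[
m(\cH)\leq 8d^2u,\qquad \com(\cH)\leq 12d^2k\ln k,\qquad t(\cH)\leq 16d^2v.
\]
\end{thm}

\begin{cor}\label{c:three}
For each fixed $d\geq 4$ there are arbitrarily large set systems of VC-dimension $d$ with $|\cH|\geq(1+s(\cH)+t(\cH))^{3d-3-o(1)}$. In particular, \eqref{eq:HS} is false for every $C<3$.
\end{cor}

\begin{proof}
Take $u=v=k$ in Theorem~\ref{t:main}. Then $|\cH|=k^{3d-3}$, while $s(\cH)+t(\cH)=O_d(k\ln k)$ by \eqref{eq:star}. Letting $k\to\infty$ proves the first claim and forces $C\geq 3-3/d$. Now let $d\to\infty$.
\end{proof}

The other results show that the extra contribution cannot occur in three familiar classes. A system is \emph{intersection-closed} (respectively \emph{union-closed}) if it contains the intersection (respectively union) of any two members. It is \emph{well-graded} \cite{DF} if any member $A$ can be changed into any member $B$ in $|A\sd B|$ steps, each adding or removing one point, without leaving the system.

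\begin{thm}[A sharp bound for closed systems]\label{t:closed}
Let $\cH$ be intersection-closed, and put $d=\VC(\cH)$, $t=t(\cH)$ and $w=\min\{s(\cH),m(\cH)\}$. Then
\begin{equation}\label{eq:closed}
|\cH|\leq\sum_{i=0}^d\binom{w}{i}\binom{t}{i}.
\end{equation}
Equality is attained for every choice of parameters with $1\leq d\leq\min\{w,t\}$. The inequality also holds for union-closed systems, with $\com$ in place of $m$.
\end{thm}

\begin{thm}[Well-graded systems]\label{t:graded}
If $\cH$ is well-graded, with VC-dimension $d$, star number $s$ and threshold dimension $t$, then
\[
|\cH|\leq\sum_{i=0}^d\binom{2st}{i}
\qquad\text{and}\qquad
|\cH|\leq\binom{s+2t}{s}.
\]
\end{thm}

\begin{cor}\label{c:two}
In each of the classes of intersection-closed, union-closed and well-graded systems, the best constant in \eqref{eq:HS} is exactly $2$.
\end{cor}

\begin{cor}\label{c:BB}
For $q\geq2$, the largest size of an intersection-closed system with no pattern of order $q$ is $\binom{2q-2}{q-1}$.
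\end{cor}

Thus the question of Hanneke and Shaeiri is answered for these three classes, and the answer in general is a different one. We fall short of determining the general constant. We have not improved their upper bound, so the range left open is $3\leq C\leq 961$.

\subsection{Some context and connections}

\paragraph{Unavoidable traces.}
Let $M(q)$ be the largest size of a set system with no pattern of order $q$. Balogh and Bollob\'as \cite{BB} gave a doubly exponential bound on $M(q)$. Anstee and Lu \cite{AL} reduced it to $2^{O(q^2)}$, and \eqref{eq:HS} gives $q^{O(q)}$; see \cite[Theorem 6]{HS}. By \eqref{eq:star}, Theorems \ref{t:closed} and \ref{t:graded} give $2^{O(q)}$ in each of our three classes.

The closest precedent for Theorem~\ref{t:closed} is a theorem of F\"uredi and Tuza \cite{FT}: if all members of $\cH$ have size at most $r$, and $m(\cH)\leq w$, then $|\cH|\leq\binom{r+w}{w}$, and this is sharp. In Theorem~\ref{t:closed} the members may be arbitrarily large, and the bound takes account of the VC-dimension.

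\paragraph{Ramsey theory in bounded VC-dimension.}
Hons \cite{Hons} proved that a system with $N$ members and bounded VC-dimension contains a pattern whose order is a positive power of $N$. By \cite[Theorem 5]{HS}, one can take the order to be $N^{c/d}-1$, where $d$ is the VC-dimension and $c>0$ is absolute. Example~\ref{eg:spiders} shows that $c\leq 1/2$, and Theorem~\ref{t:main} shows that $c\leq1/3$.

Both ingredients of our construction are familiar from the corresponding problem for graphs. Fox, Pach and Suk \cite{FPS} used random graphs to obtain examples with bounded VC-dimension and small homogeneous sets, and substitution is a standard operation in that subject; see \cite{APS}.

\subsection{Overview of the proofs}

A direct product of Example~\ref{eg:spiders} with a system built from co-matchings gains nothing, because VC-dimensions add. Instead we place many copies of the example on disjoint blocks, and let each member be non-trivial on just one block. A matrix specifies which of the other blocks it contains.

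If this matrix were constant, we would create a pattern whose order is the number of blocks. We use a matrix in which zeros occur at random, with probability $1/k$. Zeros are then rare enough that a matching or a threshold meets only $O(d)$ blocks, and common enough that a co-matching meets only $O(dk\ln k)$ blocks. There is room for $k^{d-3}$ blocks without any increase in VC-dimension.

For the upper bounds, we build each member from a fixed one by a sequence of moves. Thresholds limit the number of moves, and stars limit the number of choices.

\section{Preliminary results}

Two features of Definition~\ref{d:patterns} will be used repeatedly. The members of a pattern have distinct traces on its set of points. Also, keeping only the pairs $(A_i,x_i)$ with $i$ in a given set of indices leaves a pattern of the same type.

\begin{lem}[Chains give thresholds]\label{l:chain}
If the traces of $\cH$ on some set include a chain $C_0\subsetneq C_1\subsetneq\dots\subsetneq C_h$, then $h\leq t(\cH)$.
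\end{lem}

\begin{proof}
For $i\in[h]$, choose $A_i\in\cH$ with trace $C_{h+1-i}$, and choose $x_i\in C_{h+1-i}\setminus C_{h-i}$. Then $x_j\in A_i$ exactly when $i\leq j$.
\end{proof}

\begin{lem}[Patterns in the basic example]\label{l:spiders}
Let $d\geq 3$ and let $\cG\subseteq\cG(d,u,v)$ be non-empty.
\begin{enumerate}
\item We have $m(\cG)\leq du$, $\com(\cG)\leq d$ and $t(\cG)\leq dv$.
\item Every set $Y$ of $d+1$ points has a subset, other than $\emptyset$ and $Y$, which is not a trace of $\cG$ on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x,y$ be distinct points of one factor. If they lie on the same leg, then $\{x\}$ and $\{y\}$ are not both traces on $\{x,y\}$. If they lie on different legs, then $\{x,y\}$ is not a trace.

It follows that the points of a matching lie on distinct legs, so $m(\cG)\leq du$. On any two points of a co-matching of order at least $3$, all three non-empty traces occur. These points therefore lie in distinct factors, so $\com(\cG)\leq d$. All the points of a threshold lie in its first member, which has size at most $dv$. This proves (i).

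In (ii), two points of $Y$ lie in one factor, and some trace on this pair is missing. Hence at least $2^{d-1}>2$ traces on $Y$ are missing.
\end{proof}

\section{Three classes with constant two}

\subsection{Intersection-closed and union-closed systems}

Let $\cH$ be intersection-closed. Say that $Y\subseteq X$ is \emph{covered} if it is contained in a member of $\cH$. In this case write $\cl(Y)$ for the smallest such member. In particular, $Z=\cl(\emptyset)$ is the smallest member of $\cH$.

The next observation is standard. Its union-closed form is the relation between breadth and VC-dimension described in \cite[Section 2.3]{CGP}.

\begin{lem}[Irredundant sets are shattered]\label{l:irredundant}
If $Y$ is covered and $y\notin\cl(Y\setminus\{y\})$ for all $y\in Y$, then $Y$ is shattered.
\end{lem}

\begin{proof}
Let $T\subseteq Y$. For $y\in Y\setminus T$ we have $\cl(T)\subseteq\cl(Y\setminus\{y\})$, so $y\notin\cl(T)$. Hence $\cl(T)\cap Y=T$.
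\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Choose one point $x$ for each distinct set of the form $\cl(\{x\})$ with $x\in(\bigcup\cH)\setminus Z$. Let $P$ be the set of chosen points, partially ordered by
\[
x\leq y\iff x\in\cl(\{y\}).
\]
If $x_1,\dots,x_q$ form an antichain, then together with the members $\cl(\{x_i\})$ they form both a matching and a star with centre $Z$. So $q\leq w$. By Dilworth's theorem \cite{Dilworth}, $P$ can be partitioned into chains $P_1,\dots,P_w$, some possibly empty. Write $P_i(h)$ for the set of the $h$ smallest elements of $P_i$.

\paragraph{A minimal description of each member.}
Let $A\in\cH$. Then $A=\cl(A\cap P)$, and $A\cap P_i$ is an initial segment of $P_i$ for each $i$. Hence there is a vector $g=(g_1,\dots,g_w)$ of non-negative integers with
\[
A=\cl\bigl(P_1(g_1)\cup\dots\cup P_w(g_w)\bigr).
\]
Fix such a vector with $\sum_i g_i$ as small as possible.

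For each $i$ with $g_i>0$, let $y_i$ be the largest element of $P_i(g_i)$. The set $Y$ of these points has closure $A$. If $y_i\in\cl(Y\setminus\{y_i\})$, then $g_i$ could be replaced by $0$, contrary to minimality. By Lemma~\ref{l:irredundant}, $g$ has at most $d$ non-zero coordinates.

\paragraph{Recording only the effective steps.}
Put $A_0=Z$ and $A_i=\cl(A_{i-1}\cup P_i(g_i))$, so that $A_w=A$. Call an integer $h$, with $1\leq h\leq|P_i|$, a \emph{jump at stage $i$} if $A_{i-1}\cup P_i(h)$ is covered and
\[
\cl\bigl(A_{i-1}\cup P_i(h-1)\bigr)\subsetneq\cl\bigl(A_{i-1}\cup P_i(h)\bigr).
\]
The set of these jumps depends only on $i$ and $A_{i-1}$. Let $a_i$ be the number of them which are at most $g_i$.

If $g_i>0$ then $g_i$ is itself a jump, since otherwise we could decrease it without changing $A_i$, and hence without changing $A$. Thus $g_i=0$ when $a_i=0$, and otherwise $g_i$ is the $a_i$th jump at stage $i$. It follows by induction that the vector $a=(a_1,\dots,a_w)$ determines $A_1,\dots,A_w$. Therefore $A\mapsto a$ is injective.

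The vector $a$ has the same support as $g$. Moreover, the jumps which it counts give a strictly increasing chain from $Z$ to $A$ in $\cH$, with $\sum_i a_i$ steps. Lemma~\ref{l:chain} gives $\sum_i a_i\leq t$. There are $\binom{w}{j}\binom{t}{j}$ vectors of non-negative integers of length $w$ with exactly $j$ non-zero coordinates and sum at most $t$. Summing over $j\leq d$ proves \eqref{eq:closed}.

\paragraph{The union-closed case.}
We used $t$ only as a bound on the number of steps in a chain of members. Taking complements preserves that number, the VC-dimension and the star number, and interchanges matchings with co-matchings. So the argument applies to the complements of the members of a union-closed system.

\paragraph{Sharpness.}
Let $1\leq d\leq\min\{w,t\}$. On $[w]\times[t]$, take all sets
\[
\{(i,h)\colon 1\leq h\leq a_i\},
\]
where $a$ is a vector of non-negative integers with sum at most $t$ and at most $d$ non-zero coordinates. This system is intersection-closed, and its size is the right-hand side of \eqref{eq:closed}.

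A matching, a co-matching or a shattered set contains at most one point of each $\{i\}\times[t]$. Thus $m,\com\leq w$. A shattered set is also contained in a member, so has size at most $d$. Every member has at most $t$ points, so thresholds have order at most $t$.

Conversely, the points $(i,1)$ carry a matching and a star of order $w$, and any $d$ of them are shattered. The points of $\{1\}\times[t]$ carry a threshold of order $t$. So the parameters are exactly as prescribed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:BB}]
If there is no pattern of order $q$, then $w,t\leq q-1$ in \eqref{eq:closed}, and so
\[
|\cH|\leq\sum_{i=0}^{q-1}\binom{q-1}{i}^2=\binom{2q-2}{q-1}.
\]
The example just constructed, with $d=w=t=q-1$, has this size and no pattern of order~$q$.
\end{proof}

\subsection{Well-graded systems}

\begin{proof}[Proof of Theorem~\ref{t:graded}]
Along a shortest path from $A$ to $B$ in $\cH$, the points of $B\setminus A$ are added one at a time and never removed. By Lemma~\ref{l:chain}, $|B\setminus A|\leq t$. Hence
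\begin{equation}\label{eq:diameter}
|A\sd B|\leq 2t\qquad\text{for all }A,B\in\cH.
\end{equation}
Fix $A_0\in\cH$.

\paragraph{The first bound.}
Let $Y$ be the set of points on which some member differs from $A_0$. For $x\in Y$, choose $A_x\in\cH$ with $x\in A_x\sd A_0$ and with $\rho(x)=|A_x\sd A_0|$ as small as possible. On a shortest path from $A_0$ to $A_x$, the point $x$ must be the last one changed. Consequently every other point $y\in A_x\sd A_0$ has $\rho(y)<\rho(x)$.

For each $j$, the points $x$ with $\rho(x)=j$ and the corresponding members $A_x$ therefore form a star with centre $A_0$. By \eqref{eq:diameter}, $\rho$ takes at most $2t$ values, so $|Y|\leq 2st$. Members of $\cH$ have distinct traces on $Y$, and \eqref{eq:sauer} gives the first bound.

\paragraph{The second bound.}
Fix a linear order on $X$. Given $B\in\cH$, start with $A=A_0$ and repeat the following step for as long as possible.
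\begin{quote}
Take the first point $x$, not previously examined, for which $A\sd\{x\}\in\cH$. If $x\in A\sd B$, \emph{accept} $x$ and replace $A$ by $A\sd\{x\}$. Otherwise, \emph{reject} $x$.
\end{quote}
At all times $A$ agrees with $B$ on the examined points. If $A\neq B$, the first step of a shortest path from $A$ to $B$ supplies another point which can be examined. So the procedure ends with $A=B$.

By \eqref{eq:diameter}, at most $2t$ points are accepted. When $x$ is rejected, the member $A\sd\{x\}$ differs from $A_0$ at $x$, and otherwise only at accepted points. The rejected points thus carry a star with centre $A_0$, and there are at most $s$ of them.

The point examined at each step is determined by the preceding outcomes. The procedure therefore defines a binary tree with one leaf for each member of $\cH$, in which every branch has at most $2t$ acceptances and at most $s$ rejections. By induction using Pascal's identity, such a tree has at most $\binom{s+2t}{s}$ leaves.
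\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:two}]
In each class, Theorem \ref{t:closed} or Theorem \ref{t:graded} gives
\[
|\cH|\leq\sum_{i=0}^d(2st)^i\leq(1+2st)^d\leq(1+s+t)^{2d}.
\]
Conversely, $\cG(d,u,u)$ is intersection-closed and well-graded, has more than $u^{2d}$ members, and has $s=t=du$. The complements of its members form a union-closed system with the same size, VC-dimension and star number. By Lemma~\ref{l:chain}, that system has threshold dimension at most $du+1$. Letting $u\to\infty$ excludes every $C<2$ in all three classes.
\end{proof}

\section{Proof of the main theorem}

\begin{dfn}[Substitution into a matrix]\label{d:substitution}
Let $M$ be an $n\times n$ matrix with entries in $\{0,1\}$, whose diagonal will play no role. Let $\cG$ be a set system on $W$ which contains neither $\emptyset$ nor $W$. Call $W_j=\{j\}\times W$ the $j$th \emph{block} of $[n]\times W$. For $i\in[n]$ and $G\in\cG$, put
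\[
A(i,G)=(\{i\}\times G)\ \cup\bigcup_{j\neq i,\ M_{ij}=1}W_j .
\]
We write $M[\cG]$ for the system of all these sets, and call $i$ the \emph{index} of $A(i,G)$.
\end{dfn}

The only block on which $A(i,G)$ has a non-empty proper trace is $W_i$. So these sets are distinct, and $|M[\cG]|=n|\cG|$.

For $\varepsilon\in\{0,1\}$, an \emph{$\varepsilon$-square of size $a$} in $M$ is a pair of $a$-element sets $I,J\subseteq[n]$ such that $M_{ij}=\varepsilon$ whenever $i\in I$, $j\in J$ and $i\neq j$. The sets $I$ and $J$ may overlap.

\begin{lem}[Choice of matrix]\label{l:matrix}
Let $d\geq4$, let $k$ be sufficiently large in terms of $d$, and put $n=k^{d-3}$. There is an $n\times n$ matrix $M$ with entries in $\{0,1\}$ such that:
\begin{enumerate}
\item $M$ has no $0$-square of size $2d$;
\item $M$ has no $1$-square of size $\lceil 2dk\ln k\rceil$;
\item for each $J\subseteq[n]$ of size $d+1$, fewer than $(d+1)(d-2)/2$ rows of $M$ have at least $d-1$ zeros in the columns indexed by $J$.
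\end{enumerate}
\end{lem}

\begin{lem}[Patterns after substitution]\label{l:patterns}
Consider a pattern in $M[\cG]$.
\begin{enumerate}
\item The number of its points in any one block is at most $m(\cG)$, $\com(\cG)$ or $t(\cG)+1$, according as it is a matching, a co-matching or a threshold.
\item If it is a matching or a threshold, and $M$ has no $0$-square of size $a$, then its points lie in fewer than $4a$ blocks.
\item If it is a co-matching, and $M$ has no $1$-square of size $a$, then its points lie in fewer than $4a$ blocks.
\end{enumerate}
\end{lem}

Both lemmas are proved in Section~\ref{s:lemmas}. We first show how they give the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cG$ consist of those members of $\cG(d,u,v)$ which meet every factor. There are $(uv)^d$ of them. None is empty, and since $u\geq2$ none is the whole ground set. Take $M$ from Lemma~\ref{l:matrix} and put $\cH=M[\cG]$. Then $|\cH|=k^{d-3}u^dv^d$.

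\paragraph{The three patterns.}
We multiply the bound on the number of blocks by the bound on the number of points per block. Lemmas \ref{l:spiders}(i), \ref{l:matrix} and \ref{l:patterns} give
\begin{align*}
m(\cH)&\leq 8d\cdot du=8d^2u,\\
\com(\cH)&\leq 4\lceil 2dk\ln k\rceil\cdot d\leq 12d^2k\ln k,\\
t(\cH)&\leq 8d\cdot(dv+1)\leq 16d^2v.
\end{align*}

\paragraph{The VC-dimension.}
The system $\cG$ shatters $\{(f,1,1)\colon f\in[d]\}$, so $\VC(\cH)\geq d$. Suppose that $\cH$ shatters a set $Y$ with $d+1$ points. There are three cases.

\medskip\noindent
\emph{Case 1: $Y$ lies in one block $W_j$.}
Members with index $j$ give traces of the copy of $\cG$ on $W_j$. Every other member has trace $\emptyset$ or $Y$. By Lemma~\ref{l:spiders}(ii), some trace is missing, which is a contradiction.

\medskip\noindent
\emph{Case 2: $Y$ contains two points $x,y$ of one block $W_j$, and a point $z$ of another block $W_{j'}$.}
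A member which contains $x$ but not $y$ must have index $j$. Whether it contains $z$ is then determined by $M_{jj'}$. So $\{x\}$ and $\{x,z\}$ are not both traces on $\{x,y,z\}$, which is again a contradiction.

\medskip\noindent
\emph{Case 3: the points of $Y$ lie in distinct blocks.}
Let $J$ be the set of indices of these blocks, and consider the $\binom{d+1}{2}$ traces on $Y$ which have size two.

For each $i\in J$, the traces of members with index $i$ can differ only at the single point of $Y\cap W_i$. At most one of these traces has size two. For each $i\notin J$, all members with index $i$ have the same trace, which is read from the $i$th row of $M$. Hence at least
\[
\binom{d+1}{2}-(d+1)=\frac{(d+1)(d-2)}{2}
\]
rows of $M$ have exactly two ones, and so exactly $d-1$ zeros, in the columns indexed by $J$. This contradicts Lemma~\ref{l:matrix}(iii).

\medskip
Therefore $\VC(\cH)=d$.
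\end{proof}

\section{Proofs of the technical lemmas}\label{s:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:matrix} (choice of matrix)]
Choose the entries of $M$ independently, each being $0$ with probability $1/k$ and $1$ otherwise. We show that each property fails with probability tending to zero as $k\to\infty$, with $d$ fixed. Note that a square of size $a$ prescribes at least $a(a-1)$ entries.

For (i), put $a=2d$. The probability that there is a $0$-square of size $a$ is at most
\[
n^{2a}k^{-a(a-1)}=k^{a(2d-6)-a(2d-1)}=k^{-5a}.
\]

For (ii), put $b=\lceil 2dk\ln k\rceil$. The probability that there is a $1$-square of size $b$ is at most
\[
n^{2b}\Bigl(1-\frac1k\Bigr)^{b(b-1)}
\leq\exp\Bigl(b\Bigl(2(d-3)\ln k-\frac{b-1}{k}\Bigr)\Bigr)
\leq\exp\bigl(b(1-6\ln k)\bigr).
\]

For (iii), put $q=(d+1)(d-2)/2$, which is an integer. A given row has at least $d-1$ zeros in a given set of $d+1$ columns with probability at most $\binom{d+1}{2}k^{-(d-1)}$. Different rows are independent. Summing over the choices of the columns and of $q$ rows, we find that (iii) fails with probability at most
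\[
n^{d+1}\left(n\binom{d+1}{2}k^{-(d-1)}\right)^{q}
=\binom{d+1}{2}^{q}k^{(d-3)(d+1)-2q}
=\binom{d+1}{2}^{q}k^{-(d+1)}.
\]
All three bounds tend to zero, so a suitable matrix exists for all large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:patterns} (patterns after substitution)]
For (i), suppose that $q$ points of the pattern lie in $W_j$. We may assume that $q\geq2$: the members of $\cG$ are non-empty proper subsets of $W$, so each of the three stated bounds is at least $1$. Keep only these points and their corresponding members, obtaining a pattern of the same type and of order $q$.

In a matching or co-matching of order $q\geq 2$, every member contains one of the points and omits another. All the members must therefore have index $j$, and so the pattern occurs in $\cG$. In a threshold the same holds for every member except the first. Deleting the first member and the first point then leaves a threshold of order $q-1$ in $\cG$.

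For (ii) and (iii), suppose that the points of the pattern meet at least $4a$ blocks. We may pass to a pattern $(A_i,x_i)_{i=1}^{4a}$ of the same type, whose points lie in distinct blocks. Put $\varepsilon=0$ for a matching or a threshold, and $\varepsilon=1$ for a co-matching. By Definition~\ref{d:patterns},
\begin{equation}\label{eq:corner}
\mathbf 1_{A_i}(x_j)=\varepsilon\qquad\text{whenever }j\leq 2a<i.
\end{equation}

The members of $M[\cG]$ with a given index all agree outside one block, and that block contains at most one of $x_1,\dots,x_{4a}$. So they have at most two distinct traces on these points. Since the members of a pattern have distinct traces, at least $a$ distinct indices occur among $A_{2a+1},\dots,A_{4a}$.

Let $I$ consist of $a$ such indices, and let $J$ be the set of indices of the blocks containing $x_1,\dots,x_a$. By \eqref{eq:corner} and Definition~\ref{d:substitution}, $M_{ij}=\varepsilon$ whenever $i\in I$, $j\in J$ and $i\neq j$. Thus $M$ has an $\varepsilon$-square of size $a$, contrary to hypothesis.
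\end{proof}

\end{document}
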